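\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\hAut}{\operatorname{hAut}}
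\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\sem}[1]{[\![#1]\!]}
\DeclareMathOperator*{\holim}{holim}

\title{A Converse to the Higher Structure Identity Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Higher Structure Identity Principle implies that every construction on univalent structures in Univalent Foundations respects equivalence, coherently in all dimensions. We prove a converse. Suppose that a formula of set theory equips each higher structure of some kind with additional structure, and that equivalent inputs receive equivalent outputs. No functoriality is assumed, even for isomorphisms. We construct a model of $\ZFC$ in which every such construction can be replaced by a homotopy coherent one, for all definable model categories and with no bound on the dimension. It follows that set theory proves a problem of expanding FOLDS-structures to have a definable solution exactly when it proves the corresponding untruncated dependent product to be inhabited in Voevodsky's simplicial model. The main technical result is a superrigidity theorem, in all degrees, for a shift action on Cohen forcing.
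\end{abstract}

\section{Introduction}

\subsection{Two Kinds of Invariance}

To say that an operation $F$ on mathematical structures respects equivalence can mean two things. The weaker meaning is an implication between propositions:
\begin{equation}\label{eq:mere}
 M \text{ is equivalent to } M' \quad\Longrightarrow\quad F(M) \text{ is equivalent to } F(M').
\end{equation}
This is the kind of invariance that Freyd~\cite{Freyd} and Blanc~\cite{Blanc} established for properties of categories, and that Makkai~\cite{FOLDS} established for properties of higher structures expressed in First Order Logic with Dependent Sorts (FOLDS). The stronger meaning is that $F$ acts on equivalences, on homotopies between them, and so on. In other words, $F$ is a map of $\infty$-groupoids. We call this \emph{coherent} invariance.

Univalent Foundations (UF)~\cite{HoTT} enforces the stronger meaning. Ahrens, North, Shulman and Tsementzis~\cite{HSIP,UP}, extending~\cite{AKS}, proved a Higher Structure Identity Principle (SIP): identifications of univalent structures are the same as equivalences. Hence every construction on such structures that can be written in UF is coherently invariant.

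The difference matters when the output is tied to the input. Let $U$ forget some structure, and compare the types
\begin{equation}\label{eq:types}
 \prod_{M}\Big\Vert \sum_{N} (UN\simeq M)\Big\Vert
 \qquad\text{and}\qquad
 \prod_{M}\sum_{N} (UN\simeq M).
\end{equation}
A construction in set theory that satisfies~\eqref{eq:mere} evidently gives the first. The second asks for a section of a fibration, to which there may be an obstruction in every degree. So the Higher SIP leaves a question about UF as a foundation. Does it exclude only the constructions that violate~\eqref{eq:mere} or make arbitrary choices, or does it also exclude some that are explicit and invariant, but incoherent? We show that, in the simplicial model, there is no provable loss of the second kind.

\subsection{Naturality and Definability}

For set-level structures up to isomorphism, a related question has a long history. Friedman~\cite{Friedman} used Cohen forcing to relate definability to a weak form of naturality. Hodges and Shelah call a construction $A\mapsto F(A)$ \emph{natural} if the restriction map $\operatorname{Aut}(F(A))\to\operatorname{Aut}(A)$ splits. They proved that natural constructions on a set of isomorphism classes are definable from parameters~\cite{HS1}. They also found a model of $\ZFC$ in which definable constructions of prescribed size are \emph{weakly} natural, meaning that a splitting exists modulo the centre~\cite{HS2}. Asgharzadeh, Golshani and Shelah~\cite{AGS} removed the restriction on size.

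This is the closest earlier work, and we borrow from it the idea of applying a definition to a generic copy of a structure whose elements are sets of Cohen generics. It concerns ordinary automorphism groups, and outputs that are determined up to isomorphism. For higher structures, the symmetries are self-equivalences and their higher homotopies, which are not permutations of anything. Moreover, \eqref{eq:mere} determines neither the isomorphism type nor the size of the output.

\subsection{A Converse for Categories and Higher Categories}

Write $\hAut(M)$ for the $\infty$-group of self-equivalences of $M$. We isolate a set-theoretic scheme, the \emph{Coherence Principle} $\CP$, and prove the following.
\begin{itemize}
\item $\CP$ can be forced over any model of $\ZFC$ without changing a prescribed $V_\alpha$ (Theorem~\ref{thm:model}).
\item Assume $\CP$, and let $U$ be a definable functor between model categories that preserves weak equivalences. Suppose that a formula assigns to each $M$ an object $F(M)$ and an equivalence between $UF(M)$ and $M$, and that~\eqref{eq:mere} holds. Then for every $M$ the map
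\[ B\hAut(F(M))\longrightarrow B\hAut(M) \]
has a homotopy section (Theorem~\ref{thm:main} and Corollary~\ref{cor:split}). Conversely, every homotopy section yields a definable construction.
\item For theories over finite FOLDS-signatures, $\ZFC$ with the necessary universes proves that an expansion problem has a definable solution if and only if it proves that the second type in~\eqref{eq:types} is inhabited in the simplicial model (Theorem~\ref{thm:rule}). This statement does not mention $\CP$.
\end{itemize}
If $F$ is known to be functorial for isomorphisms, and the model category of inputs is combinatorial, then the second result holds outright in $\ZFC$ (Corollary~\ref{cor:iso}).

\begin{remark}
The coherent construction \emph{replaces} $F$: it solves the same problem and has equivalent values. We cannot ask it to reproduce every choice made by $F$, since a definition may treat any set of inputs in an arbitrary way.
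\end{remark}

\section{A First Look at Groupoids}\label{sec:groupoids}

Consider the following task. The input is a connected groupoid $X$ with vertex group $\Z/2$. The output is to be a connected groupoid $Y$ with vertex group $\Z/4$, together with a full functor $Y\to X$.

Every input admits an output: choose an object of $X$ and map $\Z/4$ onto its automorphism group. Any two outputs are equivalent as arrows, so every solution satisfies~\eqref{eq:mere}. Every self-equivalence of $X$ is isomorphic to the identity, so the group $\pi_0\hAut(X)$ presents no obstruction.

Nevertheless, there is no coherent solution. The space of inputs is $K(\Z/2,2)$, since the natural automorphisms of $1_X$ form the centre of the vertex group. The space of outputs has $\pi_2=\Z/4$, since a natural automorphism of $1_Y$ is compatible with exactly one of $1_X$. The forgetful map induces the surjection $\Z/4\to\Z/2$, which does not split.

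To deduce that no formula solves the task, we face three difficulties.
\begin{enumerate}
\item The obstruction concerns natural isomorphisms, and a formula is not asked to act on them. However, a group $G$ acting on a large presentation of $X$ gives a map $BG\to K(\Z/2,2)$, which can be essential. In Section~\ref{sec:KT} we show that actions of discrete groups detect all obstructions.
\item A formula need not respect automorphisms either, since it can inspect the sets from which $X$ is built. We therefore use a generic copy of $X$, on which $G$ acts through automorphisms of the forcing.
\item The symmetry of the forcing then gives coherence data whose entries are forcing names. In Section~\ref{sec:rigid} we show that, if the forcing has enough additional symmetry, the names can be removed in all degrees at once.
\end{enumerate}

\section{Background: Classes, Simplicial Sets, and Names}\label{sec:background}

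We work in $\ZFC$. A \textbf{class} is given by a formula, possibly with set parameters, and an operation is \textbf{definable} if it is a class function. Statements about classes are schemes. The axiom of choice may be used in proofs and to select parameters.

Simplicial sets are small unless called \textbf{large}; a large one has a class of simplices and definable structure maps. ``Contractible'' means weakly contractible. We write $RX$ for Kan's $\operatorname{Ex}^\infty X$. It contains $X$ and has the same vertices, and a zigzag of edges in $X$ determines an edge of $RX$ once we pad it with degenerate edges in a fixed way. Each simplex of $RX$ involves finitely many simplices of $X$. Thus $R$ and weak equivalences make sense for large simplicial sets, and their usual properties follow from the small case by reflection. For maps $X\to RY\leftarrow Z$, and in particular for maps into $Y$, we use the homotopy pullback
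\[ X\times^h_Y Z \;=\; X\times_{RY}(RY)^{\Delta^1}\times_{RY}Z . \]
Its projection to $Z$ is a Kan fibration if $X$ is a Kan complex. A large simplicial set is \textbf{essentially small} if every set of its simplices lies in a small subcomplex whose inclusion is a weak equivalence.

For a Kan complex $K$ with an action of a group $G$, the \textbf{homotopy fixed points} are $K^{hG}=\Map_G(EG,K)$. This functor preserves limits, Kan fibrations, weak equivalences of Kan complexes, and homotopy limits. We have $K^{h(G\times H)}=(K^{hH})^{hG}$.

For forcing we follow~\cite{Jech}. A poset is $\lambda$-closed if descending sequences of length less than $\lambda$ have lower bounds. If $\dot X$ is a $\PP$-name for a simplicial set, let $[\dot X]_\PP$ be the simplicial set of names forced to be simplices of $\dot X$, modulo forced equality. It is a set of the ground model. By the maximal principle, a lifting property against a map of finite simplicial sets that is forced of $\dot X$ holds for $[\dot X]_\PP$, and likewise for maps. So this operation preserves Kan complexes, contractible Kan complexes, $n$-truncated Kan complexes, and Kan fibrations.

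\section{Explicit and Coherent Constructions}\label{sec:constructions}

We describe structures and their equivalences by model categories. Call a model category \textbf{definable} if all its data are classes and its small limits, small colimits and functorial factorizations are class functions. This covers the standard model structures for groupoids, categories, quasi-categories, differential graded algebras, and diagrams of these. Indeed, the small object argument makes no choices, because it attaches a cell for every lifting problem.

\begin{definition}[\textbf{Moduli class}]
Let $\cM$ be a definable model category. The \textbf{moduli class} of a set of objects of $\cM$ is the nerve of the category of \emph{all} objects weakly equivalent to a member of that set, and all weak equivalences between them.
\end{definition}

By Dwyer and Kan~\cite{DK}, a moduli class is essentially small, and the component of $M$ is weakly equivalent to $B\hAut(M)$. Equivalently, it models a union of components of the maximal $\infty$-groupoid in the $\infty$-category presented by $\cM$.

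\begin{definition}[\textbf{Problems and solutions}]
A \textbf{problem} is a definable map $U:\bE\to\bB$ from an essentially small large simplicial set to a moduli class.
\begin{enumerate}
\item An \textbf{explicit solution} is a definable operation assigning to each vertex $M$ of $\bB$ a vertex $F(M)$ of $\bE$ and a finite zigzag of weak equivalences between $UF(M)$ and $M$.
\item A \textbf{coherent solution} is a homotopy section of $U$, that is, a map $s:B_0\to\bE$ from a small simplicial set such that $Us$ is a weak equivalence.
\end{enumerate}
\end{definition}

Usually $\bE$ is also a moduli class and $U$ is a forgetful functor. An explicit solution acts on vertices only. If it is given only on fibrant or cofibrant objects, it extends to all objects by functorial replacement.

A contractible space of choices is as good as no choice in UF, but in set theory it need not have a definable point. The following notion, named after Makkai's anafunctors~\cite{Ana}, mediates between the two.

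\begin{definition}[\textbf{Anapoint}]
An \textbf{anapoint} of a possibly large simplicial set $X$ is a map $C\to X$ with $C$ small and contractible.
\end{definition}

\begin{lemma}\label{lem:cut}
Given a contractible large simplicial set $X$ and a set of its vertices, one can definably, and uniformly in parameters, find a small contractible subcomplex containing those vertices.
\end{lemma}
\begin{proof}
Let $X_\alpha$ be generated by the simplices of set-theoretic rank less than $\alpha$. By Replacement, for each $\alpha$ there is $\beta>\alpha$ such that every map $\partial\Delta^n\to RX_\alpha$ has a filler in $RX_\beta$. Iterating $\omega$ times shows that $X_\alpha$ is contractible for arbitrarily large $\alpha$. Take the least such $\alpha$ for which $X_\alpha$ contains the given vertices.
\end{proof}

\begin{lemma}\label{lem:value}
Given an anapoint $a:C\to\bB$ of a moduli class, one can definably find an anapoint $a':C'\to\bB$ extending $a$, a vertex $v$ of $C'$, and a zigzag in $C'$ from each vertex of $C$ to $v$.
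\end{lemma}
We call $a'(v)$ the \textbf{value} of $a$.
\begin{proof}
Let $I$ be the category of all simplices of $C$ and injective simplicial operators between them. It is a direct category, and the last vertex map $\mathrm NI\to C$ is a weak equivalence. Composing this map with $a$ gives a diagram $X:I\to\cM$ of weak equivalences. Factoring latching maps recursively defines a Reedy cofibrant replacement $X'\to X$.

The colimit of $X'$ is its colimit in the $\infty$-category presented by $\cM$ \cite[Chapter~7]{Cisinski}. There $X'$ is a diagram of equivalences with contractible shape, so each $X'_i\to\operatorname{colim}X'$ is a weak equivalence. The colimit cone is therefore a map $\mathrm N(I^\triangleright)\to\bB$, where $I^\triangleright$ is $I$ with a terminal object $v$ adjoined. Put
\[ C'=\mathrm N(I^\triangleright)\cup_{\mathrm NI\times\{0\}}(\mathrm NI\times\Delta^1)\cup_{\mathrm NI\times\{1\}}C . \]
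This is a homotopy pushout of contractible simplicial sets. The cone, the transformation $X'\to X$, and $a$ together define $a'$. A vertex $c$ of $C$ is an object of $I$, and its zigzag is $c\leftarrow(c,0)\to v$.
\end{proof}

The next result is the homotopical counterpart of the theorem of Hodges and Shelah that natural constructions are definable~\cite{HS1}.

\begin{proposition}\label{prop:easy}
Let $U:\bE\to\bB$ be a problem in which $\bE$ is a moduli class. If it has a coherent solution, then it has an explicit solution.
\end{proposition}
\begin{proof}
Use a coherent solution $s:B_0\to\bE$ as a parameter. Given $M$, the homotopy fibre $\{M\}\times^h_{\bB}B_0$ is contractible, so Lemma~\ref{lem:cut} gives a small contractible subcomplex $C$. It comes with a map $a:C\to\bE$ and a homotopy in $R\bB$ from the constant map at $M$ to $Ua$. Apply Lemma~\ref{lem:value} to $a$, and let $F(M)=a'(v)$.

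Let $Z$ be the mapping cone of $C\subseteq C'$. It is contractible. The homotopy and $Ua'$ define a map $Z\to R\bB$ sending the cone point to $M$ and $v$ to $UF(M)$. Hence $Z\times^h_\bB\bB$ is contractible and has specified vertices over $M$ and $UF(M)$. Lemma~\ref{lem:cut} gives an anapoint of $\bB$ containing both, and Lemma~\ref{lem:value} joins each of them to its value by a zigzag.
\end{proof}

For the other direction we replace a problem by a small fibration. Choose small subcomplexes $E_0\subseteq\bE$ and $B\subseteq\bB$ whose inclusions are weak equivalences, with $U(E_0)\subseteq B$. We call the Kan fibration
\[ p:\;E=RE_0\times^h_B B\longrightarrow B \]
a \textbf{small model} of $U$.

\begin{lemma}\label{lem:small}
If a small model of $U$ has a section, then $U$ has a coherent solution.
\end{lemma}
\begin{proof}
A section gives a map $B\to RE_0$ whose composite with $RU$ is homotopic to $B\subseteq RB$. Take for $s$ the projection $B\times^h_{E_0}E_0\to E_0$.
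\end{proof}

\section{From Isomorphisms to Equivalences}\label{sec:KT}

We now show that a single discrete group detects whether a fibration has a section. The construction is Maunder's version~\cite{Maunder} of that of Kan and Thurston~\cite{KT}, with two adjustments. We use very large simple groups as cells, so that nonabelian obstructions are detected too. We also take these groups from G\"odel's constructible universe $L$, so that they are available in every ground model. We write $\Map_B$ for spaces of maps over $B$.

\begin{theorem}\label{thm:KT}
Let $E\to B$ be a Kan fibration with $B$ connected. There are a connected aspherical simplicial set $X$ and a map $X\to B$ such that
\begin{enumerate}
\item $\pi_1X$ embeds in a group belonging to $L$; and
\item $\Map_B(B,E)\to\Map_B(X,E)$ is a weak equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\nu$ be an infinite cardinal bounding the number of simplices of $E$. The functor $\Map_B(-,E)$ preserves weak equivalences. After subdividing, we may therefore assume that $B$ is a subcomplex of the nerve $\Delta^\mu$ of an ordinal $\mu$.

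Every group embeds in simple acyclic groups of arbitrarily large cardinality. Indeed, every group embeds in an algebraically closed group, and nontrivial algebraically closed groups are simple~\cite[Section~IV.8]{LS} and acyclic~\cite{BDH}.

Working in $L$, we define maps $\Theta\Delta^d\to\Delta^d$ by recursion on $d$. For an ordered simplicial complex $Y$, let $\Theta Y\to Y$ be the colimit of these maps over the simplices of $Y$. For $d\le1$, put $\Theta\Delta^d=\Delta^d$. For $d\ge2$, the complex $\Theta\partial\Delta^d$ is connected. Embed its fundamental group in a simple acyclic group $A_d$ whose cardinality is at least the true $\nu^+$, and realize the embedding by a map to $BA_d$. Define $\Theta\Delta^d$ by a factorization
\[ \Theta\partial\Delta^d\hookrightarrow\Theta\Delta^d\longrightarrow\Delta^d\times BA_d \]
into a monomorphism and a trivial Kan fibration. Edge-path groups, simplicity, acyclicity and trivial Kan fibrations are absolute. So these data keep their properties in the full universe, where $|A_d|>\nu$. Let $X=\Theta B$.

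We claim that for subcomplexes $Y\subseteq Y'$ of $\Delta^\mu$, the components of $\Theta Y'$ are aspherical and $\Theta Y\to\Theta Y'$ is injective on all fundamental groups. By compactness we may assume $Y'$ finite and induct on its number of simplices. It suffices to treat $Y=Y'\setminus\{\sigma\}$ for a maximal simplex $\sigma$. Then $\Theta Y'=\Theta Y\cup_{\Theta\partial\sigma}\Theta\sigma$. If $\dim\sigma\le1$, we are attaching a point or an edge and the claim is clear. Otherwise the three pieces are aspherical and both inclusions of $\Theta\partial\sigma$ are $\pi_1$-injective, by induction and by construction. By Whitehead's theorem~\cite[Theorem~1B.11]{Hatcher}, the union is aspherical and the fundamental groups of the pieces embed in its own. This proves the claim. In particular $X$ is aspherical and $\pi_1X$ embeds in $\pi_1\Theta\Delta^\mu\in L$.

For (2), let $Z$ be a fibre of $E\to B$. Every homomorphism $A_d\to\pi_1(Z,z)$ is trivial, because $A_d$ is simple and larger than the target. Hence pointed maps $BA_d\to(Z,z)$ lift uniquely to the universal cover. Since $BA_d$ is acyclic, the Postnikov tower of that cover shows that the space of such maps is contractible. So $Z\to\Map(BA_d,Z)$ is a weak equivalence. The fibration is fibre homotopy trivial over each simplex, so
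\[ \Map_B(Y,E)\to\Map_B(\Theta Y,E) \]
is a weak equivalence when $Y$ is a simplex of $B$. Both sides take the attachment of simplices to homotopy pullbacks, and the skeletal filtration to a tower of fibrations. By induction on dimension and passage to the limit, the map is a weak equivalence for every $Y\subseteq B$.
\end{proof}

This already shows, in $\ZFC$, that invariance in the sense of the ordinary SIP together with~\eqref{eq:mere} yields coherence.

\begin{corollary}\label{cor:iso}
Let $U:\bE\to\bB$ be a problem, where $\bB$ is a moduli class in a combinatorial model category. Let $\bB^{\cong}\subseteq\bB$ be the nerve of the isomorphisms. If this inclusion lifts through $U$ up to homotopy, then $U$ has a coherent solution.
\end{corollary}
The hypothesis holds if $F$ is functorial for isomorphisms and $UF$ is joined to the inclusion by a zigzag of natural weak equivalences.
\begin{proof}
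Take a small model $E\to B$, and apply Theorem~\ref{thm:KT} over a component of $B$. The map $BG\simeq X\to\bB$ is a homotopy coherent action of $G=\pi_1X$. Coherent diagrams in a combinatorial model category can be rectified~\cite[Proposition~1.3.4.25]{HA}. So this map is homotopic to one given by a strict action, which factors through $\bB^\cong$. Hence $\Map_B(X,E)$ is nonempty, and $E\to B$ has a section over the component. Now use Lemma~\ref{lem:small}.
\end{proof}

\section{Superrigidity of Generic Shifts}\label{sec:rigid}

Fix an infinite regular cardinal $\lambda$ with $\lambda^{<\lambda}=\lambda$, and a set $\Omega$ of size $\lambda$. For a set $J$, let $\PP_J$ be the poset of partial functions $J\times\Omega\to2$ of size less than $\lambda$. It is $\lambda$-closed and has the $\lambda^+$-chain condition. For a Kan complex $K$, its \textbf{Boolean power} is
\[ K(J)=[\check K]_{\PP_J}. \]
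This is a Kan complex, with $K(\emptyset)=K$ and $K(J)\subseteq K(J')$ for $J\subseteq J'$. By the chain condition, every simplex of $K(J)$ lies in $K(D)$ for some $D\subseteq J$ of size at most $\lambda$.

We need one fact about the independence of disjoint sets of coordinates. Its proof is postponed to Appendix~\ref{sec:cubes}.

\begin{lemma}\label{lem:cube}
Let $K$ be an $n$-truncated Kan complex, with $n\ge0$, and let $J,D_1,\dots,D_{n+2}$ be disjoint sets. For $S\subseteq\{1,\dots,n+2\}$, put $D_S=\bigcup_{j\in S}D_j$. Then the cube $S\mapsto K(J\cup D_S)$ is homotopy cartesian.
\end{lemma}

Now let $\Lambda=\bigoplus_{i<\omega}\Lambda_i$, where $\Lambda_i$ is an abelian group of cardinality $\lambda^{+(i+1)}$. It acts on $\PP_\Lambda$ by translation, hence on $K(\Lambda)$, and $h\cdot K(J)=K(h+J)$. The action on $K=K(\emptyset)$ is trivial.

\begin{theorem}[\textbf{Superrigidity}]\label{thm:rigid}
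For every Kan complex $K$, the inclusion $K^{h\Lambda}\to K(\Lambda)^{h\Lambda}$ is a weak equivalence.
\end{theorem}

When $K$ is the nerve of a group, this says in particular that every cocycle for the shift is cohomologous to a homomorphism. That is the conclusion of Popa's theorem~\cite{Popa} for measure-preserving Bernoulli actions, from which we take the name. Here the rigidity comes from cardinality, as in Holt's theorem that uncountable locally finite groups have one end~\cite{Holt}. Each summand $\Lambda_i$ will dispose of one homotopy degree.

\begin{proof}
First let $K$ be $n$-truncated. Put $\Lambda_{<i}=\bigoplus_{j<i}\Lambda_j$, and for a $\Lambda_{<i}$-invariant set $J\subseteq\Lambda$ put $K_i(J)=K(J)^{h\Lambda_{<i}}$. We prove by induction on $i\le n+2$:
\begin{equation}\label{eq:claim}
 K_i(J)\to K_i(\Lambda)\text{ is $(n-i)$-truncated for every $\Lambda_{<i}$-invariant } J .
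\end{equation}
For $i=0$ this holds because both sides are $n$-truncated.

We use the following criterion, obtained by iterating \cite[Lemma~7.6.2]{HoTT}. Let $m\ge-1$ and $t\ge-2$. A map $A\to A'$ of Kan complexes is $(m+t+1)$-truncated if and only if, for every $s:\partial\Delta^{m+1}\to A$, the map from the space of fillers of $s$ in $A$ to the space of its fillers in $A'$ is $t$-truncated.

Assume~\eqref{eq:claim} for $i$, and put $m=n-i\ge-1$ and $H=\Lambda_i$. Let $J$ be $\Lambda_{<i+1}$-invariant, so that $K_{i+1}(J)=K_i(J)^{hH}$. Fix a map $\partial\Delta^{m+1}\to K_{i+1}(J)$, and regard it as an equivariant map $s:EH\to K_i(J)^{\partial\Delta^{m+1}}$. For each $\Lambda_{<i}$-invariant $D\subseteq\Lambda\setminus J$, form the pullback along $s$,
\[ \Phi(D)=EH\times_{K_i(J\cup D)^{\partial\Delta^{m+1}}}K_i(J\cup D)^{\Delta^{m+1}} . \]
It is a homotopy pullback and a Kan subcomplex of $\Phi=\Phi(\Lambda\setminus J)$. The group $H$ acts on $\Phi$, and $h\cdot\Phi(D)=\Phi(h+D)$.

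The fillers of $s$ in $K_{i+1}(\Lambda)$ are the equivariant sections of $\Phi\to EH$. Since $(EH)^{hH}$ is contractible, their space is equivalent to $\Phi^{hH}$. Likewise the fillers in $K_{i+1}(J)$ give $\Phi(\emptyset)^{hH}$. By the criterion with $t=-2$, we must show that
\begin{equation}\label{eq:goal}
 \Phi(\emptyset)^{hH}\to\Phi^{hH}
\end{equation}
is a weak equivalence. By the criterion with $t=-1$ and the inductive hypothesis, each $\Phi(D)\to\Phi$ is a weak equivalence onto a union of components.

\emph{Every $H$-invariant component $c$ of $\Phi$ meets $\Phi(\emptyset)$.} A simplex of $K_i(\Lambda)$ is a map $E\Lambda_{<i}\times\Delta^r\to K(\Lambda)$, so it involves at most $\lambda^{+i}$ simplices of $K(\Lambda)$. Taking the union of their supports and saturating under $\Lambda_{<i}$, we see that $c$ meets $\Phi(D)$ for some $D$ with $|D|\le\lambda^{+i}$. The set of differences $D-D$ is smaller than $H$. So there are $h_1,\dots,h_{n+2}\in H$ for which the sets $D_j=h_j+D$ are pairwise disjoint. Being invariant, $c$ meets every $\Phi(D_j)$.

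The cube $S\mapsto\Phi(D_S)$ is homotopy cartesian. Indeed, it arises from the cube of Lemma~\ref{lem:cube} by homotopy fixed points, cotensors, and homotopy pullback along a constant cube. It remains homotopy cartesian after intersecting with the component $c$. For $S\ne\emptyset$, the inclusion $\Phi(D_S)\cap c\to c$ is a weak equivalence. Since the poset of nonempty $S$ is contractible, it follows that $\Phi(\emptyset)\cap c\simeq c$, as claimed.

Let $\Phi'$ be the union of the components that meet $\Phi(\emptyset)$. An equivariant map $EH\times\Delta^r\to\Phi$ lands in an invariant component, so $\Phi^{hH}=(\Phi')^{hH}$. Also $\Phi(\emptyset)\to\Phi'$ is an equivariant weak equivalence. Thus~\eqref{eq:goal} is a weak equivalence, and the induction is complete.

For $i=n+2$ and $J=\emptyset$, \eqref{eq:claim} says that $K^{h\Lambda_{<i}}\to K(\Lambda)^{h\Lambda_{<i}}$ is a weak equivalence. Taking homotopy fixed points for the remaining summands proves the theorem for truncated $K$.

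For general $K$, let $(P_nK)_n$ be its Moore--Postnikov tower. This is a tower of Kan fibrations, and $K\to P_nK$ is bijective in dimensions at most $n$. Hence $(P_nK)(\Lambda)$ is a tower of Kan fibrations that stabilizes in each dimension, with limit $K(\Lambda)$. The functor $(-)^{h\Lambda}$ preserves towers of fibrations and their limits, so the result follows from the truncated case.
\end{proof}

\section{The Coherence Principle and the Converse SIP}\label{sec:main}

\begin{definition}[\textbf{Coherence Principle}]
$\CP$ is the following scheme. Let $p:E\to B$ be a Kan fibration of small simplicial sets. If one can definably assign to every anapoint $C\to B$ an anapoint of $C\times_BE$, then $p$ has a section.
\end{definition}

We first reduce $\CP$ to a fixed point statement. For a right $G$-torsor $T$ and a simplicial set $K$ with a left $G$-action, $T\times_GK$ is the quotient of $T\times K$ by $[tg,x]=[t,gx]$.

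\begin{lemma}\label{lem:torsors}
$\CP$ follows from the following scheme.
\begin{quote}
Let $G\in L$ be a group and $K$ any Kan complex with a $G$-action. If one can definably assign to every right $G$-torsor $T$ a contractible Kan complex $C_T$ and a map $C_T\to T\times_GK$, then $K^{hG}$ is nonempty.
\end{quote}
\end{lemma}
\begin{proof}
The scheme extends to any subgroup $G$ of a group $G_0\in L$. To see this, let $K_0=\Map_G(G_0,K)$ be the coinduced $G_0$-complex. A $G_0$-torsor $T$ is a disjoint union of $G$-torsors $O$, and there is a canonical isomorphism
\[ T\times_{G_0}K_0\;\cong\;\prod_{O\in T/G}O\times_GK . \]
It sends $[t,\phi]$ to the family whose component at $tx^{-1}G$ is $[tx^{-1},\phi(x)]$. The contractible Kan complexes $\prod_OC_O$ show that $K_0$ satisfies the hypothesis. So there is a $G_0$-map $EG_0\to K_0$. Restricting it to $EG$ and evaluating at $1$ gives a point of $K^{hG}$.

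Now let $p$ be as in $\CP$; we may assume $B$ connected. Take $X\to B$ from Theorem~\ref{thm:KT}, with fundamental group $G$ and contractible universal cover $\tilde X$. Put $K=R(\tilde X\times_BE)$. For each $G$-torsor $T$, the map $T\times_G\tilde X\to X\to B$ is an anapoint, and the pullback of $E$ along it is $T\times_G(\tilde X\times_BE)$. Applying the given operation and then $R$ produces a contractible Kan complex with a map to $T\times_GK$. Hence $K^{hG}\ne\emptyset$.

It follows that the associated fibration $(\tilde X\times K)/G\to X$ has a section. This fibration is weakly equivalent over $X$ to $X\times_BE$. So $\Map_B(X,E)$ is nonempty, and $p$ has a section by Theorem~\ref{thm:KT}.
\end{proof}

\begin{theorem}\label{thm:model}
Let $V$ be a countable model of $\ZFC$ and $\alpha$ an ordinal of $V$. There is a class-generic extension $W$ of $V$ that satisfies $\ZFC+\CP$ and has the same $V_\alpha$.
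\end{theorem}
\begin{proof}
\emph{The model.} Let $\Add(\lambda,\kappa)$ be the poset of partial functions $\kappa\times\lambda\to2$ of size less than $\lambda$. In $V$, fix an infinite cardinal $\theta\ge|V_\alpha|$, and define by recursion on ordinals $\xi$:
\[ \FF_{<\xi}=\prod_{\eta<\xi}\FF_\eta,\qquad \delta_\xi=(|\FF_{<\xi}|+\theta)^+,\qquad \kappa_\xi=(2^{\delta_\xi})^{+\omega},\qquad \FF_\xi=\Add(\delta_\xi^+,\kappa_\xi). \]
Let $\FF$ be the product of all $\FF_\xi$ with set-sized supports, and let $W=V[\cG]$ for an $\FF$-generic $\cG$. For each $\xi$, the forcing is the product of the poset $\FF_{<\xi}$, of size less than $\delta_\xi$, and a $\delta_\xi^+$-closed class. By Easton's argument \cite[Chapter~15]{Jech}, a product with these factorizations preserves $\ZFC$, and each set of $W$ lies in some $V[\cG_{<\xi}]$. The same argument applies to each tail $\FF_{>\xi}$. Closure ensures that $V_\alpha$ is unchanged.

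We verify the scheme of Lemma~\ref{lem:torsors} in $W$. Let $G\in L\subseteq V$ and $K\in W$ be as there, and let the operation be defined by a formula $\varphi$ with parameter $z$.

\emph{Choosing a ground model.} Choose $\xi$ so that $z$ and $K$, with its action, lie in $V[\cG_{<\xi}]$, and so that $|G|\le\delta_\xi$ in $V$. Write $\delta=\delta_\xi$, $\lambda=\delta^+$, $\kappa=\kappa_\xi$ and $\QQ=\FF_{<\xi}$. Split $\FF_\xi$ as $\Add(\lambda,1)\times\Add(\lambda,\kappa)$. Let $V'$ be the extension of $V[\cG_{>\xi}]$ by the generic for the first factor.

The tail adds no $\kappa$-sequences. The factor $\Add(\lambda,1)$ adds no $\delta$-sequences, collapses $2^\delta$ to $\lambda$, and preserves larger cardinals. So $V'$ is a model of $\ZFC$ in which $\lambda^{<\lambda}=\lambda$ and $\kappa=\lambda^{+\omega}$, and it has the same $\Add(\lambda,\kappa)$ as $V$.

From now on we work in $V'$. Take $\Lambda$ as in Section~\ref{sec:rigid} and $\Omega=G\times\lambda$. Then $\PP=\PP_\Lambda$ is isomorphic to $\Add(\lambda,\kappa)$, and $W$ is a generic extension of $V'$ by the set forcing $\QQ\times\PP$.

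Choose $\QQ$-names $\dot K$ and $\dot z$. Some condition $(q,r)$ in the generic filter forces that $\dot K$ is a Kan complex with a $G$-action and that $\varphi$ with parameter $\dot z$ defines an operation of the required kind. This statement involves only $\QQ$-names, and $\PP$ is weakly homogeneous, so $(q,\emptyset)$ forces it too. Restricting $\QQ$ below $q$, we may assume that it is forced outright.

\emph{Names for simplices of $K$.} Let $K'=[\dot K]_\QQ$, a Kan complex with a $G$-action in $V'$. We claim that the natural injection
\begin{equation}\label{eq:names}
 K'(\Lambda)\longrightarrow[\dot K]_{\QQ\times\PP}
\end{equation}
is surjective. Let $\tau$ be a name for a simplex of $\dot K$, and enumerate $\QQ$ as $(q_\beta)_{\beta<|\QQ|}$. Below any given condition of $\PP$, choose a descending sequence $(r_\beta)$, conditions $q'_\beta\le q_\beta$, and $\QQ$-names $\sigma_\beta$ such that $(q'_\beta,r_\beta)\Vdash\tau=\sigma_\beta$. Since $|\QQ|<\lambda$, this recursion continues through limits, and the sequence has a lower bound $r$. Mix the $\sigma_\beta$ along a maximal antichain of conditions $q'_\beta$. This gives a $\QQ$-name $\sigma$ with $(1,r)\Vdash\tau=\sigma$. Such $r$ are therefore dense, which proves the claim.

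\emph{The generic torsor.} For $(u,l)\in G\times\Lambda$, let $\dot x_{u,l}$ name the generic subset of $\lambda$ with those coordinates. Form the canonical names
\[ \dot t_u=\{\dot x_{u,l}: l\in\Lambda\},\qquad \dot T=\{\dot t_u:u\in G\}. \]
The $\dot t_u$ are forced to be distinct, so $\dot t_u\cdot g=\dot t_{ug}$ makes $\dot T$ a name for a right $G$-torsor. The group $\Gamma=G\times\Lambda$ acts on $\PP$ by left translation of coordinates, and trivially on $\QQ$. An element $\gamma=(g,h)$ sends $\dot x_{u,l}$ to $\dot x_{gu,h+l}$ and $\dot t_u$ to $\dot t_{gu}$. It thus fixes $\dot T$ together with its right action, as well as $\dot K$ and $\dot z$.

Let $\dot a:\dot C\to\dot T\times_G\dot K$ name the value of the operation at $\dot T$. This value is defined from names fixed by $\Gamma$, so $\gamma\dot C=\dot C$ and $\gamma\dot a=\dot a$ are forced for all $\gamma$. We obtain a $\Gamma$-equivariant map
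\[ [\dot C]_{\QQ\times\PP}\longrightarrow[\dot T\times_G\dot K]_{\QQ\times\PP} \]
whose domain is a contractible Kan complex. The domain has a homotopy fixed point for $\Gamma$, and hence so does the codomain.

Identify the codomain with $K'(\Lambda)$ using~\eqref{eq:names} and $\tau\mapsto[\dot t_1,\tau]$. For $\gamma=(g,h)$ we have
\[ \gamma[\dot t_1,\tau]=[\dot t_g,\gamma\tau]=[\dot t_1,g\cdot\gamma\tau]. \]
So $\Lambda$ acts on $K'(\Lambda)$ as in Section~\ref{sec:rigid}, and $G$ acts both on the forcing and on $K'$. The inclusion $K'\to K'(\Lambda)$ is $\Gamma$-equivariant, with $\Lambda$ acting trivially on $K'$. By Theorem~\ref{thm:rigid},
\[ \big((K')^{h\Lambda}\big)^{hG}\longrightarrow\big(K'(\Lambda)^{h\Lambda}\big)^{hG}=K'(\Lambda)^{h\Gamma} \]
is a weak equivalence. Its codomain is nonempty, so there is a $\Gamma$-map $E\Gamma\to K'$, which restricts to a $G$-map $EG\to K'$. Evaluating names by $\cG_{<\xi}$ gives a $G$-map $EG\to K$ in $W$.
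\end{proof}

\begin{corollary}
$\ZFC+\CP$ proves the same $\Pi_2$ sentences of set theory as $\ZFC$. In particular, it is consistent if $\ZFC$ is.
\end{corollary}
\begin{proof}
A $\Sigma_2$ sentence is equivalent to the assertion that some $V_\alpha$ has a certain first-order property. If it holds in a countable model, Theorem~\ref{thm:model} preserves it in a model of $\CP$.
\end{proof}

\begin{theorem}[\textbf{Converse SIP}]\label{thm:main}
Assume $\CP$. Every problem $U:\bE\to\bB$ that has an explicit solution has a coherent solution. If $\bE$ is a moduli class, the two conditions are equivalent.
\end{theorem}
\begin{proof}
Let $F$ be an explicit solution and $p:E=RE_0\times^h_BB\to B$ a small model. Given an anapoint $C\to B$, apply Lemma~\ref{lem:value} to its composite with $B\subseteq\bB$. We obtain $C'$, $v$ and a value $M$. The map
\[ C\times_BE\;=\;RE_0\times^h_BC\longrightarrow R\bE\times^h_\bB C' \]
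is a weak equivalence. Its codomain has a vertex given by $F(M)$, the zigzag from $UF(M)$ to $M$, and $v$. The homotopy fibre at this vertex is contractible, so Lemma~\ref{lem:cut} gives an anapoint of $C\times_BE$. All these steps are definable. By $\CP$, the fibration $p$ has a section, and Lemma~\ref{lem:small} gives a coherent solution. The last assertion now follows from Proposition~\ref{prop:easy}.
\end{proof}

\begin{corollary}\label{cor:split}
Assume $\CP$. Let $U:\cN\to\cM$ be a definable functor between definable model categories that preserves weak equivalences. On a class of objects of $\cM$ closed under weak equivalence, let $F$ definably assign to each $M$ an object $F(M)$ of $\cN$ and a zigzag of weak equivalences between $UF(M)$ and $M$. If $F$ satisfies~\eqref{eq:mere}, then $B\hAut(F(M))\to B\hAut(M)$ has a homotopy section for every $M$ in the class.
\end{corollary}
\begin{proof}
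By~\eqref{eq:mere}, $F$ is an explicit solution for the map from the moduli class of $F(M)$ to that of $M$.
\end{proof}

\section{Signatures and Theories}\label{sec:theories}

We now return to the structures of~\cite{HSIP}. Fix a finite FOLDS-signature $\cL$, that is, a finite inverse category. The type $\Str(\cL)$ of its structures in a univalent universe $\mathcal U$ is an iterated $\Sigma$-type. A theory $\cT$ is given by a closed term assigning a proposition to each structure, and $\Mod(\cT)$ is the resulting subtype. Univalence of the structure may be one of its axioms.

Let $\cL^+$ be obtained by adding finitely many sorts to $\cL$, without changing the dependencies of the old sorts. Let $\cT^+$ be a theory over $\cL^+$ that includes the axioms of $\cT$. Taking reducts gives $U:\Mod(\cT^+)\to\Mod(\cT)$.

Let $\ZFC^+$ be $\ZFC$ with constants for the finitely many inaccessible cardinals needed to interpret these types in the simplicial model~\cite{KL}. We write $\sem{-}$ for the interpretation. A vertex of $\sem{\Str(\cL)}$ names a Reedy fibrant diagram of simplicial sets on $\cL$; see~\cite{Shulman}.

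\begin{definition}[\textbf{Presentation}]
A \textbf{presentation} of a model of $\cT$ is a diagram of simplicial sets on $\cL$, of any size, that is levelwise weakly equivalent to one named by a vertex of $\sem{\Mod(\cT)}$. An \textbf{explicit expansion} from $\cT$ to $\cT^+$ is a definable operation sending each presentation $M$ of a model of $\cT$ to a presentation of a model of $\cT^+$, together with a zigzag of levelwise weak equivalences between its reduct and $M$.
\end{definition}

For univalent structures, the Higher SIP identifies levelwise equivalence with the categorical notion of equivalence of~\cite{HSIP}. It also allows us to replace $=$ by $\simeq$ in the type below.

\begin{theorem}\label{thm:rule}
The following are equivalent.
\begin{enumerate}
\item There is a formula $\varphi$ such that $\ZFC^+$ proves that $\varphi$, with some parameter, defines an explicit expansion from $\cT$ to $\cT^+$.
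\item $\ZFC^+$ proves that the following type is inhabited in the simplicial model:
\[ \prod_{M:\Mod(\cT)}\ \sum_{N:\Mod(\cT^+)}(UN=M). \]
\end{enumerate}
\end{theorem}
\begin{proof}
The presentations of models of $\cT$ and of $\cT^+$ form moduli classes $\bB$ and $\bE$. We first recall why the problem $\bE\to\bB$ is weakly equivalent to $\sem U$.

The universal diagram over $\sem{\Str(\cL)}$ is classified by a map to the $\infty$-groupoid of functors from $\cL$ to $\mathcal U$-small spaces, compatibly with reducts. This map is an equivalence, by induction on the number of sorts. Indeed, delete a sort on which no other depends, and fix a diagram on the remaining sorts, with matching space $A$ at the deleted one. Its extensions to $\cL$ form the $\infty$-groupoid of small spaces over $A$ \cite[Section~A.2.9]{HTT}. By univalence this is $\Map(A,\sem{\mathcal U})$, which is the corresponding fibre for $\sem{\Str(\cL)}$. By rectification of diagrams and the theorem of Dwyer and Kan, the same $\infty$-groupoid of functors is modelled by the moduli class of all $\mathcal U$-small diagrams. A theory selects a union of components. So $\bE\to\bB$ is equivalent to $\sem U$, and the type in (2) is inhabited exactly when this problem has a coherent solution.

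Now (2) implies (1) by Proposition~\ref{prop:easy}, whose proof provides a single formula with the coherent solution as parameter.

Assume (1), and let $V$ be a countable model of $\ZFC^+$. Choose $\alpha$ so large that $V_\alpha$ contains the inaccessible cardinals and the interpretations of all the types concerned. The model $W$ of Theorem~\ref{thm:model} satisfies $\ZFC^+$, so it has an explicit expansion. By Theorem~\ref{thm:main}, the type is inhabited in $W$. Its interpretation is the same simplicial set in $V$ and $W$, so it is inhabited in $V$. The completeness theorem gives (2).
\end{proof}

Condition~\eqref{eq:mere} does not appear in this theorem. Its only role in Corollary~\ref{cor:split} was to confine the outputs to a set of equivalence classes, and here the universe $\mathcal U$ does that.

\section{Examples of Problems}\label{sec:examples}

\begin{example}[Groupoids]
The task of Section~\ref{sec:groupoids} is the problem given by the codomain functor on arrows of groupoids. It has no coherent solution, so under $\CP$ it has no explicit solution. Hence, if $\ZFC$ is consistent, it does not prove of any formula that it solves the task, even with parameters.
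\end{example}

\begin{example}[Round spheres]
Given a space $X\simeq S^n$, we ask for an equivalence between $X$ and a round sphere. Precisely, let $\cN$ consist of simplicial sets with an action of the singular complex of $O(n+1)$. Let $\bE$ be the moduli class of the free orbit, and let $U(P)$ be the homotopy orbit space of $P\times S^n$. The problem is equivalent to $BO(n+1)\to B\hAut(S^n)$.

For $n=1$ this map is an equivalence, so there is an explicit solution in $\ZFC$. For $n=2$, evaluation $\hAut(S^2)\to S^2$ is surjective on $\pi_3$, because $SO(3)\to S^2$ is. Hence $\pi_4S^2=\Z/2$ embeds in $\pi_2\hAut(S^2)$, whereas $\pi_2O(3)=0$. So there is no section, and under $\CP$ there is no explicit solution. Here it is $\pi_4S^2$ that prevents a definition.
\end{example}

\begin{example}[Pointwise equivalences]
Let $f,g:\bB\to\bB'$ be definable maps of moduli classes. Suppose a formula gives a zigzag of weak equivalences between $f(M)$ and $g(M)$ for every $M$, with no naturality. This is an explicit solution for the projection
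\[ \bB\times_{R\bB'\times R\bB'}(R\bB')^{\Delta^1}\longrightarrow\bB . \]
Under $\CP$, therefore, $f$ and $g$ are homotopic as maps of $\infty$-groupoids. Thus two coherent constructions that are explicitly equivalent are coherently equivalent.
\end{example}

The last two examples show that the hypotheses are needed.

\begin{example}[Sets of objects]
Send a groupoid $X\simeq B(\Z/2)$ to its set of objects, with the inclusion into $X$. This is definable and functorial for isomorphisms, but violates~\eqref{eq:mere}. No coherent construction gives a nonempty set with a map to $X$. Such a construction would give a nonempty covering space of $K(\Z/2,2)$, necessarily trivial, with a map to the universal fibration with fibre $B(\Z/2)$. That fibration would then have a section, although its total space is contractible. So essential smallness of $\bE$ cannot be dropped.
\end{example}

\begin{example}[Global choice]
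If the universe has a definable well-ordering, then every Kan fibration with nonempty fibres satisfies the hypothesis of $\CP$: take the least vertex of $C\times_BE$. The universal cover of $B(\Z/2)$ has no section, so $\CP$ fails. Thus $\CP$ is independent of $\ZFC$, if the latter is consistent. For the same reason, Theorem~\ref{thm:rule} has to speak of what $\ZFC^+$ proves, and not of what is true in one arbitrary model.
\end{example}

\section{Conclusion}

The Higher SIP shows that constructions in UF respect equivalence. We have shown that, in the simplicial model, UF also contains a solution to every expansion problem that set theory provably solves by a definition, as long as the outputs stay in the universe up to equivalence. Under the Coherence Principle, explicit and coherent solvability coincide for problems between any two moduli classes, so the obstructions to defining a higher structure are exactly those of homotopy theory.

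Some questions remain:
\begin{itemize}
\item Theorem~\ref{thm:rule} produces an element of the simplicial model, not a term. It would be useful to have a syntactic translation from set-theoretic definitions to terms of a classical extension of UF.
\item We treat a set of equivalence classes at a time. We do not know when the resulting coherent solutions can be assembled definably over a proper class.
\item The proof of Theorem~\ref{thm:rigid} uses one successor cardinal for each homotopy degree. We do not know whether this is optimal.
\end{itemize}

\appendix

\section{Cartesian Cubes of Boolean Powers}\label{sec:cubes}

We prove Lemma~\ref{lem:cube}. The \textbf{gap map} of a $k$-cube $Q$ of Kan complexes is $Q(\emptyset)\to\holim_{S\neq\emptyset}Q(S)$, formed with the Bousfield--Kan homotopy limit. The cube is homotopy cartesian if this map is a weak equivalence. Let $\mathsf{Ret}$ be the category generated by $i:0\to1$ and $r:1\to0$ with $ri=1$. A $k$-cube is \textbf{split} if it extends to a functor on $\mathsf{Ret}^k$.

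\begin{lemma}\label{lem:split}
For $0\le k\le n+2$, the gap map of a split $k$-cube of $n$-truncated Kan complexes is $(n-k)$-truncated.
\end{lemma}
\begin{proof}
The case $k=0$ is the hypothesis. For $k>0$, regard the cube as a map $Q_0\to Q_1$ of split $(k-1)$-cubes that has a retraction. Let $g_e:Q_e(\emptyset)\to L_e$ be their gap maps. These are $m$-truncated by induction, where $m=n-k+1\ge-1$.

The gap map of $Q$ is equivalent to $Q_0(\emptyset)\to L_0\times^h_{L_1}Q_1(\emptyset)$. Over a point $\ell$ of $L_0$, it is the map from the homotopy fibre of $g_0$ at $\ell$ to that of $g_1$ at the image of $\ell$. This is a map of $m$-truncated spaces with a retraction. Such a map is $(m-1)$-truncated: it is injective on $\pi_m$ if $m\ge0$, and it is an equivalence if $m=-1$.
\end{proof}

The cube of Lemma~\ref{lem:cube} need not be split. We construct retractions on subcubes by substituting a sufficiently generic function for some of the coordinates, as in the Kuratowski--Ulam theorem.

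\begin{proof}[Proof of Lemma~\ref{lem:cube}]
We may assume $K$ nonempty. Put $Q(S)=K(J\cup D_S)$ and $D=D_1\cup\dots\cup D_{n+2}$. Fix a total function $d:D\times\Omega\to2$ in the ground model.

Let $f$ be a simplex of $Q(S)$ and let $A\subseteq S$. Say that $p\in\PP_{J\cup D_{S\setminus A}}$ \emph{decides $f$ along $A$} if $p\cup q$ decides the value of $f$ for some $q\in\PP_{D_A}$ with $q\subseteq d$. Any two such $q$ are compatible, so compatible conditions $p$ give the same value. If these $p$ are dense, they define a simplex $f|_A$ of $Q(S\setminus A)$. Let $Q^d(S)$ consist of the $f$ for which $f|_A$ is defined for every $A\subseteq S$.

\emph{Each $Q^d$ is a split cube of $n$-truncated Kan complexes.} Finite intersections of dense open sets are dense. So $Q^d(S)$ is closed under every finitary operation on the simplices of $K$, applied to names, and $f\mapsto f|_A$ commutes with these operations. This applies to faces, degeneracies, and fixed choices of fillers for horns and for spheres $\partial\Delta^m$ with $m\ge n+2$. Hence $Q^d(S)$ is an $n$-truncated Kan complex, and the maps $f\mapsto f|_A$ are simplicial.

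If $f\in Q^d(S)$ is regarded as a simplex of $Q(S')$ for $S'\supseteq S$, then $f|_A=f|_{A\cap S}$ for every $A\subseteq S'$. So $Q^d$ is a subcube of $Q$, and $f|_{\{j\}}=f$ when $j\notin S$. If $A$ and $A'$ are disjoint, a condition deciding $f$ along $A\cup A'$ decides $f|_A$ along $A'$, with the same value. So $f|_A\in Q^d(S\setminus A)$ and $(f|_A)|_{A'}=f|_{A\cup A'}$. The maps $f\mapsto f|_{\{j\}}$ therefore split the cube. By Lemma~\ref{lem:split} with $k=n+2$, the cube $Q^d$ is homotopy cartesian.

\emph{Any finitely many simplices of the cube $Q$ lie in one $Q^d$.} Choose $Z\subseteq J\cup D$ of size at most $\lambda$ such that each given $f\in Q(S)$ lies in $K(Z\cap(J\cup D_S))$. Fix such an $f$, a subset $A\subseteq S$, and $p\in\PP_{Z\cap(J\cup D_{S\setminus A})}$. Consider the set of $q\in\PP_D$ for which some $p'\le p$ in the same poset as $p$ makes $p'\cup(q{\restriction}(D_A\times\Omega))$ decide $f$. This set is dense.

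Since $|\PP_Z|\le\lambda^{<\lambda}=\lambda$, there are at most $\lambda$ such dense sets. As $\PP_D$ is $\lambda$-closed, a descending sequence of length $\lambda$ meets them all. Let $d$ be a total function extending its union. Every condition in $\PP_{J\cup D_{S\setminus A}}$ can then be extended, on coordinates in $Z$, to one deciding $f$ along $A$. So each given $f$ lies in $Q^d$.

Finally, a lifting problem for $\partial\Delta^m\subseteq\Delta^m$ against the gap map of $Q$ involves only finitely many simplices of the cube. It therefore comes from some $Q^d$, where it has a solution up to homotopy relative to $\partial\Delta^m$. Hence the gap map of $Q$ is a weak equivalence.
\end{proof}

\end{document}
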